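\documentclass[11pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\usepackage[T1]{fontenc}

\theoremstyle{change}

\newtheorem{thm}{Theorem.}
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{cor}[thm]{Corollary.}

\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\proofend}{\hfill $\Box$\medskip}
\newcommand{\B}{\mathbb B}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\textbf{\large Bergman inner functions and triangular hypercontractions}}

\vspace{1cm}

\begin{center}
\parbox{11cm}{\small
Let $K_m(z,w) = (1-\langle z,w\rangle)^{-m}$ on the unit ball $\B \subset \mathbb C^n$.
A theorem of Eschmeier, due to Olofsson for $n=1$, identifies the operator-valued
$K_m$-inner functions with the transfer functions
$W(z) = D + C\sum_{k=1}^m (1-ZT^*)^{-k}ZB$, where $T$ is a pure $m$-hypercontraction
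and $T,B,C,D$ satisfy four conditions. We give a short and self-contained proof.
The operators $T$ and $B$ are combined into one triangular tuple. The four conditions say
that this tuple is commuting and that its $m$-th order defect operator is $(C,D)^*(C,D)$,
and $W$ turns out to be a restriction of its dilation map.
}
\end{center}
\vspace{0.5cm}

\centerline{\textbf{\S1\, Introduction}}
\medskip

For a tuple $T = (T_1,\ldots,T_n) \in L(H)^n$ of bounded operators on a complex Hilbert
space $H$, put
\[
\sigma_T(X) = \sum_{i=1}^n T_iXT_i^* \quad (X \in L(H)), \qquad
\Delta_T^{(k)} = (1-\sigma_T)^k(1_H) \quad (k \in \N).
\]
The tuple is \emph{pure} if $\sigma_T^N(1_H) \to 0$ strongly as $N \to \infty$. Given an
integer $m \geq 1$, it is an \emph{$m$-hypercontraction} if it is commuting and
$\Delta_T^{(k)} \geq 0$ for $1 \leq k \leq m$. The basic example is the tuple $M_z$ of
multiplications by the coordinate functions on $H_m(\B,\E)$, the space of analytic functions
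on the unit ball $\B \subset \mathbb C^n$, with values in a Hilbert space $\E$, whose
reproducing kernel is $K_m(z,w)1_\E = (1-\langle z,w\rangle)^{-m}1_\E$. Agler \cite{Ag}, for
$n=1$, and M\"uller and Vasilescu \cite{MV} proved that every pure $m$-hypercontraction is
unitarily equivalent to the compression of such a tuple to a co-invariant subspace.

The inner functions for these spaces generalize the Bergman inner functions of Hedenmalm
\cite{He}. If $\E_*$ is another Hilbert space, an analytic function
$W: \B \to L(\E_*,\E)$ is \emph{$K_m$-inner} if $x \mapsto Wx$ maps $\E_*$ isometrically into
$H_m(\B,\E)$ and
\[
W\E_* \perp M_z^\alpha (W\E_*) \qquad (\alpha \in \N^n \setminus \{0\}).
\]
Olofsson \cite{O1,O2} described these functions on the unit disc as transfer functions.
Eschmeier \cite{E} showed that, in every dimension, they are exactly the functions
\[
W(z) = D + C\sum_{k=1}^m (1_H - ZT^*)^{-k}ZB
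\]
in which $T$ is a pure $m$-hypercontraction and the coefficients satisfy the conditions
(KI1)--(KI4) recalled in Section 3. Eschmeier and Toth \cite{ET} extended this to a large
class of unitarily invariant kernels. Related realization theories, on the disc and for free
noncommuting variables, are due to Ball and Bolotnikov \cite{BB1,BB2}.

The proofs in \cite{E} and \cite{ET} follow a common plan. They begin with the dilation of $T$
and compute the inverse of the operator matrix $M_z^*M_z$ on its range. With its help, and with
a unitary matrix built from the defect operators of $T$ on a renormed space, they parametrize
the wandering subspace associated with $T$. This yields a canonical inner function $W_T$.
An arbitrary inner function is then compared with some $W_T$, by splitting off a reducing
subspace and using the uniqueness of minimal dilations.

The purpose of this note is to show that only the first of these steps is needed, provided that
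it is applied on the space $H \oplus \E_*$, to the operators
\[
\hat T_i^* = \begin{pmatrix} T_i^* & B_i \\ 0 & 0 \end{pmatrix}, \qquad \hat C = (C, D).
\]
The conditions (KI1)--(KI3) are the entries of the single equation
$\hat C^*\hat C = \Delta^{(m)}_{\hat T}$, condition (KI4) expresses that $\hat T$ is commuting,
and $W(z)$ is the second entry of the row $\hat C(1-Z\hat T^*)^{-m}$. Both implications of
Eschmeier's theorem can be read off from this.

The ingredients are known. Lemma \ref{model} is the pure case of the model theorem of
\cite{Ag,MV}, and the arguments we give for it are standard (compare \cite[Section 4]{BB1}).
Treating an input as an additional initial state is a familiar device in linear systems theory;
for transfer functions of the present type as responses to a pulse, see \cite[Section 3]{BB1}.
The operators in the proof of Theorem \ref{necessary} form the usual backward shift
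realization, which goes back to de Branges and Rovnyak (see \cite{BBF} for the
Drury--Arveson space). Our contribution is the reduction of the realization theorem to the
model theorem by means of $\hat T$, of which we know no earlier use for this purpose.

In Section 2 we prove the model theorem in the form we need. In Section 3 we deduce the
realization theorem, for all $m,n \geq 1$ and arbitrary Hilbert spaces $\E_*$ and $\E$. No result
from the papers cited above is assumed.

\vspace{1cm}

\centerline{\textbf{\S2\, Dilations}}
\medskip

A tuple $T \in L(H)^n$ is also viewed as a row operator $H^n \to H$, so that $T^*: H \to H^n$
is the column with entries $T_i^*$. For $z \in \B$ we denote by $Z$ the row
$(z_1 1_H,\ldots,z_n 1_H)$, and $\oplus X$ is the direct sum of $n$ copies of an operator $X$.
If $\Delta_T^{(1)} \geq 0$, then $\|ZT^*\| \leq \|z\| < 1$, and $1_H - ZT^*$ is invertible.

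Recall that $H_m(\B,\E)$ consists of the power series $f = \sum_{\alpha} f_\alpha z^\alpha$ with
coefficients in $\E$ such that
\[
\|f\|^2 = \sum_{\alpha \in \N^n} \frac{\|f_\alpha\|^2}{\rho_m(\alpha)} < \infty,
\quad \mbox{where} \quad
\rho_m(\alpha) = \binom{m+|\alpha|-1}{|\alpha|}\frac{|\alpha|!}{\alpha!}.
\]
For $y \in \E$ we have
$\langle (M_z^{*\alpha}f)(0),y\rangle = \langle f,z^\alpha y\rangle
= \langle f_\alpha,y\rangle/\rho_m(\alpha)$. Thus
\begin{equation} \label{taylor}
f_\alpha = \rho_m(\alpha)\,(M_z^{*\alpha}f)(0) \qquad (\alpha \in \N^n).
\end{equation}
An \emph{$m$-dilation} for $T$ is an isometry $j: H \to H_m(\B,\E)$ with
$jT_i^* = M_{z_i}^*j$ for $i = 1,\ldots,n$.

\begin{lem} \label{model}
For $T \in L(H)^n$ and $C \in L(H,\E)$, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $T$ is commuting and pure, and $C^*C = \Delta_T^{(m)}$;
\item[{\rm (ii)}] $T$ has an $m$-dilation $j: H \to H_m(\B,\E)$ with $(jh)(0) = Ch$ for all
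$h \in H$.
\end{itemize}
In this case $T$ is an $m$-hypercontraction, and $j$ is necessarily the map $j_C$ given by
\begin{equation} \label{jC}
(j_Ch)(z) = \sum_{\alpha \in \N^n} \rho_m(\alpha)(CT^{*\alpha}h)z^\alpha = C(1_H - ZT^*)^{-m}h.
\end{equation}
\end{lem}

\proof
Assume (i), and define $j_Ch$ by the power series in (\ref{jC}). Each $\Delta_T^{(k)}$ is a linear
combination of operators $\sigma_T^l(1_H)$. Hence by purity
\[
\sum_{r=0}^{N-1}\sigma_T^r(\Delta_T^{(k+1)}) = \Delta_T^{(k)} - \sigma_T^N(\Delta_T^{(k)})
\longrightarrow \Delta_T^{(k)}
\]
strongly as $N \to \infty$. We use this successively for $k = 0,\ldots,m-1$. Since $\sigma_T$ is
strongly continuous, we obtain for $h \in H$
\begin{align*}
\|h\|^2 &= \sum_{r_1=0}^\infty \cdots \sum_{r_m=0}^\infty
\langle \sigma_T^{r_1+\cdots+r_m}(C^*C)h,h\rangle
= \sum_{r=0}^\infty \binom{m+r-1}{r}\langle \sigma_T^r(C^*C)h,h\rangle \\
&= \sum_{\alpha \in \N^n}\rho_m(\alpha)\|CT^{*\alpha}h\|^2 = \|j_Ch\|^2.
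\end{align*}
The rearrangement is allowed because all terms are non-negative, and the third equality is the
multinomial theorem. By (\ref{taylor}) we have $(M_z^{*\alpha}j_Ch)(0) = CT^{*\alpha}h$ for all
$\alpha$. So, again by (\ref{taylor}), the functions $M_{z_i}^*j_Ch$ and $j_CT_i^*h$ have the same
Taylor coefficients $\rho_m(\alpha)CT^{*\alpha}T_i^*h$. This proves (ii).

Assume (ii). Then $T$ is commuting, because $M_z$ is commuting and $j$ is injective. Moreover
\[
\sigma_T^N(1_H) = j^*\sigma_{M_z}^N(1)j, \qquad \Delta_T^{(k)} = j^*\Delta_{M_z}^{(k)}j
\qquad (N,k \in \N).
\]
To prove (i) and the positivity of $\Delta_T^{(1)},\ldots,\Delta_T^{(m)}$, it is therefore enough to
consider $T = M_z$ and $Cf = f(0)$. The relation
$M_{z_i}^*K_m(\cdot,w)x = \overline{w}_iK_m(\cdot,w)x$ gives
\[
\langle \Delta_{M_z}^{(k)}K_m(\cdot,w)x,K_m(\cdot,v)y\rangle
= (1-\langle v,w\rangle)^{k-m}\langle x,y\rangle \qquad (v,w \in \B,\ x,y \in \E).
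\]
For $k \leq m$ the kernel on the right is positive definite, so $\Delta_{M_z}^{(k)} \geq 0$. For
$k = m$ it equals $\langle x,y\rangle$, so $\Delta_{M_z}^{(m)} = C^*C$. Since
$\sigma_{M_z}(1) \leq 1$, the operators $\sigma_{M_z}^N(1)$ are contractions. They annihilate
the polynomials of degree less than $N$, and hence tend to zero strongly.

Finally, (\ref{taylor}) shows that $jh$ has the Taylor coefficients
$\rho_m(\alpha)CT^{*\alpha}h$. The second equality in (\ref{jC}) is the binomial series.
\proofend

In particular, a pure commuting tuple is an $m$-hypercontraction as soon as
$\Delta_T^{(m)} \geq 0$. So it makes no difference below whether positivity is required of all
the defect operators up to order $m$, or only of the first and the last.

\vspace{1cm}

\centerline{\textbf{\S3\, Realization of $K_m$-inner functions}}
\medskip

Let $T \in L(H)^n$ be a pure $m$-hypercontraction, and let
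\[
\left(\begin{array}{c|c} T^* & B \\ \hline C & D \end{array}\right):
H \oplus \E_* \to H^n \oplus \E
\]
be a bounded matrix operator. Its \emph{transfer function} is the analytic function
\begin{equation} \label{transfer}
W: \B \to L(\E_*,\E), \quad W(z) = D + C\sum_{k=1}^m(1_H - ZT^*)^{-k}ZB.
\end{equation}
With the abbreviation $G_T = \sum_{k=0}^{m-1}\Delta_T^{(k)}$, the conditions of \cite{E} read
\begin{align*}
&({\rm KI}1)\quad C^*C = \Delta_T^{(m)},\\
&({\rm KI}2)\quad D^*C = -B^*(\oplus G_T)T^*,\\
&({\rm KI}3)\quad D^*D + B^*(\oplus G_T)B = 1_{\E_*},\\
&({\rm KI}4)\quad {\rm Im}\,(\oplus j_C)B \subset M_z^*H_m(\B,\E).
\end{align*}
In (KI4), the map $j_C$ is the $m$-dilation that (KI1) and Lemma \ref{model} provide.

Let $B_1,\ldots,B_n \in L(\E_*,H)$ be the entries of the column $B$. On
$\hat H = H \oplus \E_*$ we define a tuple $\hat T \in L(\hat H)^n$, not necessarily commuting,
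and an operator $\hat C \in L(\hat H,\E)$ by
\[
\hat T_i^*(h,x) = (T_i^*h + B_ix,\,0), \qquad \hat C(h,x) = Ch + Dx.
\]

\begin{lem} \label{triangular}
With this notation:
\begin{itemize}
\item[{\rm (a)}] $\hat T$ is pure;
\item[{\rm (b)}] $\hat C^*\hat C = \Delta_{\hat T}^{(m)}$ if and only if {\rm (KI1)--(KI3)} hold;
\item[{\rm (c)}] $\hat C(1_{\hat H} - Z\hat T^*)^{-m}(0,x) = W(z)x$ for $z \in \B$ and
$x \in \E_*$.
\end{itemize}
\end{lem}

\proof
Let $R = (T^*,B): \hat H \to H^n$. If $X \in L(\hat H)$ has the upper left corner
$X_{11} \in L(H)$, then
\[
\sigma_{\hat T}(X) = R^*(\oplus X_{11})R,
\]
and this operator has the upper left corner $\sigma_T(X_{11})$. Hence the upper left corners of
$\sigma_{\hat T}^N(1_{\hat H})$ and $G_{\hat T}$ are $\sigma_T^N(1_H)$ and $G_T$. It follows that
$\sigma_{\hat T}^{N+1}(1_{\hat H}) = R^*(\oplus\sigma_T^N(1_H))R \to 0$ strongly, which is (a).

The identity $(1-t)^m = 1 - t\sum_{k=0}^{m-1}(1-t)^k$, applied to $\sigma_{\hat T}$ and to
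$\sigma_T$, gives
\[
\Delta_{\hat T}^{(m)} = 1_{\hat H} - R^*(\oplus G_T)R =
\begin{pmatrix}
\Delta_T^{(m)} & -T(\oplus G_T)B \\
-B^*(\oplus G_T)T^* & 1_{\E_*} - B^*(\oplus G_T)B
\end{pmatrix}.
\]
Comparing the entries with those of the self-adjoint matrix $\hat C^*\hat C$, we get (b).

For (c), put $Q = (1_H - ZT^*)^{-1}$. Then
\[
(1_{\hat H} - Z\hat T^*)^{-m} =
\begin{pmatrix} Q & QZB \\ 0 & 1_{\E_*} \end{pmatrix}^m =
\begin{pmatrix} Q^m & (Q + \cdots + Q^m)ZB \\ 0 & 1_{\E_*} \end{pmatrix},
\]
and it remains to multiply the second column by $\hat C = (C,D)$.
\proofend

The next two theorems together are the realization theorem of \cite[Section 3]{E}.

\begin{thm} \label{sufficient}
Let $T \in L(H)^n$ be a pure $m$-hypercontraction, and suppose that $T,B,C,D$ satisfy
{\rm (KI1)--(KI4)}. Then the transfer function {\rm (\ref{transfer})} is $K_m$-inner.
\end{thm}

\proof
Given $x \in \E_*$, condition (KI4) provides a function $f$ with $j_CB_ix = M_{z_i}^*f$ for all $i$.
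Then $j_CT_k^*B_ix = M_{z_k}^*M_{z_i}^*f$ is symmetric in $i$ and $k$. As $j_C$ is injective,
\begin{equation} \label{commute}
T_k^*B_i = T_i^*B_k \qquad (i,k = 1,\ldots,n).
\end{equation}
Since $\hat T_k^*\hat T_i^*(h,x) = (T_k^*T_i^*h + T_k^*B_ix,\,0)$, the tuple $\hat T$ is commuting.
By parts (a) and (b) of Lemma \ref{triangular}, the pair $\hat T,\hat C$ satisfies condition (i) of
Lemma \ref{model}. So $J = j_{\hat C}$ is an $m$-dilation for $\hat T$, and $J(0,x) = Wx$ by
part (c). Therefore $x \mapsto Wx$ is an isometry into $H_m(\B,\E)$, and
\[
\langle Wx,M_z^\alpha Wy\rangle = \langle \hat T^{*\alpha}(0,x),(0,y)\rangle = 0
\qquad (x,y \in \E_*,\ \alpha \neq 0),
\]
because every $\hat T_i^*$ takes its values in $H \oplus \{0\}$.
\proofend

\begin{thm} \label{necessary}
Every $K_m$-inner function $W: \B \to L(\E_*,\E)$ has the form {\rm (\ref{transfer})}, with a pure
$m$-hypercontraction $T$ on some Hilbert space $H$ and operators $B,C,D$ such that
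{\rm (KI1)--(KI4)} hold.
\end{thm}

\proof
The closed linear span
\[
H = \bigvee_{\alpha \neq 0} M_z^{*\alpha}(W\E_*) \subset H_m(\B,\E)
\]
is invariant for $M_z^*$. It is orthogonal to $W\E_*$, since $W$ is $K_m$-inner. For $h \in H$ and
$x \in \E_*$, define
\[
T_i^*h = M_{z_i}^*h, \quad B_ix = M_{z_i}^*(Wx), \quad Ch = h(0), \quad Dx = W(0)x.
\]
The inclusion of $H$ in $H_m(\B,\E)$ is an $m$-dilation for $T$. By Lemma \ref{model}, $T$ is a
pure $m$-hypercontraction and $j_C$ is this inclusion. Thus $(\oplus j_C)Bx = M_z^*(Wx)$, which
gives (KI4).

The map $J: H \oplus \E_* \to H_m(\B,\E)$, $J(h,x) = h + Wx$, is an isometry with
\[
M_{z_i}^*J(h,x) = T_i^*h + B_ix = J\hat T_i^*(h,x), \qquad (J(h,x))(0) = \hat C(h,x).
\]
So Lemma \ref{model} applies to $\hat T$ and $\hat C$ as well. It shows that
$\hat C^*\hat C = \Delta_{\hat T}^{(m)}$ and that
\[
W(z)x = (J(0,x))(z) = \hat C(1_{\hat H} - Z\hat T^*)^{-m}(0,x).
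\]
By parts (b) and (c) of Lemma \ref{triangular}, these two identities are (KI1)--(KI3) and
(\ref{transfer}).
\proofend

Any closed $M_z^*$-invariant subspace that is orthogonal to $W\E_*$ and contains the spaces
$M_{z_i}^*(W\E_*)$ would serve as $H$ in this proof. We took the smallest one. The largest one,
the orthogonal complement of the $M_z$-invariant subspace generated by $W\E_*$, is the state space
used in \cite{E}.

The argument also shows that (KI4) can be replaced by an algebraic condition. For the canonical
function $W_T$, the corresponding fact is derived in \cite[Section 2]{E} from the exactness of a
Koszul complex.

\begin{cor}
Let $T \in L(H)^n$ be a pure $m$-hypercontraction, and suppose that $T,B,C,D$ satisfy
{\rm (KI1)--(KI3)}. Then {\rm (KI4)} is equivalent to the relations {\rm (\ref{commute})}, that is,
to the commutativity of $\hat T$.
\end{cor}

\proof
In the proof of Theorem \ref{sufficient} we derived (\ref{commute}) from (KI4), and made no further
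use of (KI4). So if (\ref{commute}) holds, then $J = j_{\hat C}$ is an $m$-dilation for $\hat T$
with $J(0,x) = Wx$. By (\ref{jC}) we also have $J(h,0) = j_Ch$. Hence
$j_CB_ix = J\hat T_i^*(0,x) = M_{z_i}^*(Wx)$ for all $i$ and $x$, which gives (KI4).
\proofend

\end{document}
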